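\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\fie}{\Bbbk}
\newcommand{\FK}[1]{\mathcal{FK}_{#1}}
\newcommand{\NA}{\mathscr{B}}
\newcommand{\SG}[1]{\mathbb{S}_{#1}}
\newcommand{\yd}[1]{\prescript{#1}{#1}{\mathcal{YD}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A trace identity for Nichols algebras over transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin proved
that, in characteristic zero, every Nichols algebra supported on the rack of
transpositions of $\SG6$ is infinite-dimensional. We give a short proof which
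starts from the definition of a Nichols algebra and needs neither a
classification theorem nor positive characteristic. In the essential case, the
Nichols algebra $A$ over the transpositions of $\SG n$ has a derivation of
degree two whose commutator with its adjoint can be computed by hand. If $A$ is
finite-dimensional, taking the trace gives
$(6-n)\sum_k k\dim A^k=n(n-1)\dim A$, which forces $n\le5$.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\fie$ of characteristic zero. Fomin and Kirillov asked
whether their quadratic algebras $\FK n$ are finite-dimensional
\cite[Problem~2.2]{FK}. A negative answer for $n\ge6$ was recently obtained in
\cite{AAHLRV}, as a consequence of a theorem on Nichols algebras. In this note
we prove that theorem by a direct calculation.

\subsection{Pointed Hopf algebras}
To classify the finite-dimensional pointed Hopf algebras with a given group
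$G$, one has to know which Yetter--Drinfeld modules $V\in\yd{\fie G}$ have a
finite-dimensional Nichols algebra $\NA(V)$. For $G=\SG n$ with $n\ge6$, the
papers \cite{AZ,AFZ,AFGV} left open only the class of transpositions, up to
automorphisms of $G$. The following theorem settles that case.

\begin{thm}\label{thm:main}
Let $G$ be a group, let $n\ge6$, and let $V\in\yd{\fie G}$. If the support of
$V$ is isomorphic as a rack to the set of transpositions of $\SG n$, then
$\dim\NA(V)=\infty$.
\end{thm}

For finite $G$ and $n=6$ this is \cite[Theorem~1.1]{AAHLRV}, where the
consequences for pointed Hopf algebras are also drawn. The proof given there
reduces to one-dimensional homogeneous components by means of \cite{AHV}. It
then passes to characteristic three, semisimplifies along an automorphism of
order three, and concludes with the classification theorem of \cite{HV}.
We use none of these steps. Their place is taken by a formula which explains
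why the threshold is $n=6$.

\begin{thm}\label{thm:trace}
Let $n\ge3$. Suppose that $V\in\yd{\fie\SG n}$ has a basis $X=\{x_s\}$, indexed
by the transpositions $s$, such that $x_s$ has degree $s$ and
\begin{equation}\label{eq:signed}
g\,x_s=\pm x_{gsg^{-1}}\quad(g\in\SG n),\qquad s\,x_s=-x_s.
\end{equation}
If $A=\NA(V)=\bigoplus_{k\ge0}A^k$ is finite-dimensional, then
\begin{equation}\label{eq:trace}
(6-n)\sum_{k\ge0}k\dim A^k=n(n-1)\dim A.
\end{equation}
In particular, $A$ is infinite-dimensional for $n\ge6$.
\end{thm}

Condition \eqref{eq:signed} covers both of the usual cocycles on the
transpositions, so we do not need to compare them by a twist.

\subsection{Scheme of the proof of Theorem~\ref{thm:main}}
There are three steps.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item For $V$ as in Theorem~\ref{thm:trace}, the formula
$e(x_t)=\frac12\sum_s x_s\,(sx_t)\,x_s$ defines a derivation of $A$. Let $f$
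be its adjoint for the canonical bilinear form of $A$.

\item We show that $[f,e]=(n-6)D+\Omega$. Here $D$ is the degree operator, and
$\Omega$ is a sum of $2n(n-1)$ products $YZ$ with $YZ+ZY=\id$. In finite
dimension $[f,e]$ has trace zero and each $YZ$ has trace $\frac12\dim A$.
This gives \eqref{eq:trace}.

\item A module as in Theorem~\ref{thm:main} contains either a braided subspace
as in Theorem~\ref{thm:trace}, or a subspace of diagonal type in whose Nichols
algebra we can write down an element that is not nilpotent.
\end{enumerate}

The skew derivations and the bilinear form in Section~\ref{sec:identity} are
well known; see \cite{FK,MS,Baz} and \cite[\S3.1]{BLM}. The derivation $e$ is
modelled on the derivations that divided powers induce on quantum groups at
roots of unity \cite{DK}, and the identity in (ii) resembles the Sugawara
formula, with $n=6$ as the critical level. Neither analogy enters the proof.
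For $n=3$ the Hochschild cohomology of $A$ is known \cite{HL}. The trace of a
different commutator, attached to a primitive element, is used by Xiong
\cite[\S2]{Xi} to study pre-Nichols algebras. I have not found the identity in
(ii) or formula \eqref{eq:trace} in the literature.

Step (iii) is not new in substance. The use of diagonal subspaces goes back to
\cite{Gr,AZ}, and Lemma~\ref{lem:diagonal} is a special case of Heckenberger's
theorem on braidings of Cartan type \cite{He}. We include a direct proof, in
the spirit of the arguments with words in \cite{Kh,Ro}.

\subsection{Fomin--Kirillov algebras}
The algebra $\FK n$ has generators $x_{ij}=-x_{ji}$, for distinct
$i,j\in\{1,\dots,n\}$, and relations
\[
x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad
x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0,
\]
where different letters denote different indices. With the action
$g\,x_{ij}=x_{g(i)g(j)}$, the span $V_n$ of the generators satisfies
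\eqref{eq:signed}. By Lemma~\ref{lem:relations} below, $\FK n$ maps onto
$\NA(V_n)$. So Theorem~\ref{thm:trace} alone recovers
\cite[Theorem~1.4]{AAHLRV}.

\begin{cor}\label{cor:FK}
If $n\ge6$, then $\dim\FK n=\infty$.
\end{cor}

Zhang \cite{Zh} proved Corollary~\ref{cor:FK} independently of \cite{AAHLRV},
using a primitive element of degree $14$ in $\FK6$ found by computer. That
element vanishes in $\NA(V_6)$, so his argument does not give
Theorem~\ref{thm:main}. According to \cite[\S1.3]{AAHLRV}, the earlier argument
of \cite{Ba} is incomplete.

\subsection{Use of AI}
This note was written by an AI system. The proofs rely on no computer
calculation.

\section{A commutator identity}\label{sec:identity}

We recall the definition of the Nichols algebra of a braided vector space
$(V,c)$; see \cite[Chapter~1]{HS}. Let $c_i$ denote $c$ acting on the factors
$i,i+1$ of $V^{\ot k}$. For $w\in\SG k$, let $c_w$ be the product of the $c_i$
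along a reduced expression of $w$, and put $S_k=\sum_w c_w$. Then
\[
\NA(V)=T(V)/I,\qquad I=\bigoplus_k\ker S_k.
\]
Thus $\dim\NA(V)$ is unchanged by extending the field, and $\NA(W)$ embeds in
$\NA(V)$ for each braided subspace $W$. Splitting $\SG k$ into cosets gives
\begin{equation}\label{eq:factor}
S_k=(S_{k-1}\ot\id)\sum_{i=1}^k c_{k-1}\cdots c_i
=(\id\ot S_{k-1})\sum_{i=1}^k c_1\cdots c_{i-1}.
\end{equation}

For the rest of this section, $V$, $X$ and $A$ are as in
Theorem~\ref{thm:trace}, with no assumption on $\dim A$. The algebras $T(V)$
and $A$ are graded by length and by $\SG n$, and $\SG n$ acts on them by
automorphisms. For $x\in\pm X$ we write $s_x\in\SG n$ for the degree of $x$, so
that $c(x\ot y)=s_xy\ot x$. Let $(\ ,\ )$ be the invariant form on $V$ for
which $X$ is orthonormal.

Sums $\sum_x$ run over $X$. Their terms will always be unchanged by
$x\mapsto-x$. We may therefore change the signs of basis vectors, and we may
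replace $x$ by $gx$ throughout a sum, for any $g\in\SG n$.

\begin{lem}\label{lem:relations}
Let $z\in\pm X$.
\begin{enumerate}[leftmargin=*,label=\rm{(\arabic*)}]
\item If $x\in\pm X$ and $s_x$ commutes with $s_z$, then there is a sign
$\epsilon$ with $s_xz=\epsilon z$ and $s_zx=\epsilon x$, and $xz=\epsilon zx$
in $A$. In particular $z^2=0$.
\item After changes of sign, the other elements of $X$ form $n-2$ pairs
$\{a,b\}$ such that $s_ab=-z$ holds together with the five equations obtained
by permuting $a,b,z$. For each such pair we have in $A$
\[
ab+bz+za=0,\qquad ba+az+zb=0,\qquad aba=bab.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Conjugation by a suitable permutation interchanges $s_x$ and $s_z$, so the
two signs agree. Hence $S_2=\id+c$ kills $xz-\epsilon zx$. For $x=z$ we have
$\epsilon=-1$.

(2) Let $s_z=(ij)$. For each $k\ne i,j$ put $a=-(jk)z$ and $b=-(ik)z$, so that
$s_a=(ik)$ and $s_b=(jk)$. The equations for $s_a$ and $s_b$ hold by
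definition. Moreover $s_za=-s_zs_bz=-s_as_zz=s_az=-b$, and hence $s_zb=-a$.
Now $-c$ permutes $ab,za,bz$ cyclically, so $S_2$ kills their sum. The same
holds with $a$ and $b$ interchanged. Finally, the first relation and (1) give
$aba=-bza=bab$.
\end{proof}

We call the pairs in (2) the \emph{pairs of $z$}. Let $L_u$ and $R_u$ denote
left and right multiplication by $u$. For $x\in\pm X$, and $u$ of degree
$g\in\SG n$, put
\[
P_xu=(s_xu)\,x,\qquad Q_xu=u\,(g^{-1}x).
\]
These operators act on $T(V)$ and on $A$. We also define $\partial_x$ and
$\nabla_x$ on $T(V)$ by
\begin{align*}
\partial_x(y_1\cdots y_k)&=\sum_i\,(x,y_i)\;
s_x(y_1\cdots y_{i-1})\,y_{i+1}\cdots y_k,\\
\nabla_x(y_1\cdots y_k)&=\sum_i\,(x,s_{y_1}\cdots s_{y_{i-1}}y_i)\;
y_1\cdots y_{i-1}\,y_{i+1}\cdots y_k,
\end{align*}
where $y_1,\dots,y_k\in\pm X$. For $u$ of degree $g$ they satisfy the Leibniz
rules
\begin{equation}\label{eq:leibniz}
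\partial_x(uv)=\partial_x(u)v+(s_xu)\partial_x(v),\qquad
\nabla_x(uv)=\nabla_x(u)v+u\nabla_{g^{-1}x}(v).
\end{equation}
The definitions also give, for $x,y\in\pm X$,
\begin{equation}\label{eq:rules}
\begin{aligned}
\partial_xL_y&=(x,y)\,\id+L_{s_xy}\partial_x,&\qquad P_xL_y&=L_{s_xy}P_x,\\
\nabla_xL_y&=(x,y)\,\id+L_y\nabla_{s_yx},& Q_xL_y&=L_yQ_{s_yx}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:form}
The operators $\partial_x$ and $\nabla_x$ descend to $A$. There is a
non-degenerate symmetric form on $A$, with the $A^k$ mutually orthogonal, for
which
\[
L_x^*=s_x\partial_x,\qquad R_x^*=\nabla_x,\qquad s_x^*=s_x.
\]
In particular, an element of positive length in $A$ that is killed by all
$\partial_x$ is zero.
\end{lem}

\begin{proof}
Extend $(\ ,\ )$ to $V^{\ot k}$ by
$(y_1\cdots y_k,\,y_k'\cdots y_1')=\prod_i(y_i,y_i')$. For $x,y,x',y'\in X$,
both $(c(xy),x'y')$ and $(xy,c(x'y'))$ equal $(x,x')(s_xy,y')$. So the adjoint
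of $c_i$ is $c_{k-i}$, and $S_k$ is self-adjoint. Hence
$\langle u,v\rangle=(u,S_kv)$ defines an invariant symmetric form on $T(V)$
with radical $I$. By \eqref{eq:factor},
\[
S_kv=\sum_xS_{k-1}(s_x\partial_xv)\ot x=\sum_xx\ot S_{k-1}(\nabla_xv).
\]
Therefore $\langle xu,v\rangle=\langle u,s_x\partial_xv\rangle$ and
$\langle ux,v\rangle=\langle u,\nabla_xv\rangle$. All claims follow.
\end{proof}

Let $e$ be the derivation of $T(V)$ given on $z\in\pm X$ by
\[
e(z)=\frac12\sum_x x\,(s_xz)\,x.
\]
It raises the length by two, preserves the $\SG n$-degree, and commutes with
$\SG n$. By Lemma~\ref{lem:relations}, the image of $e(z)$ in $A$ is
\begin{equation}\label{eq:e}
e(z)=-\sum_{\{a,b\}}aba,
\end{equation}
where the sum runs over the $n-2$ pairs of $z$.

\begin{lem}\label{lem:e}
The derivation $e$ descends to $A$, and on $A$ we have
\begin{equation}\label{eq:de}
[\partial_x,e]=P_x-L_x,\qquad [\nabla_x,e]=L_x-Q_x.
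\end{equation}
\end{lem}

\begin{proof}
We first show that \eqref{eq:de} holds on $T(V)$ modulo $I$. The operators
$[\partial_x,e]$ and $P_x-L_x$ obey the first rule in \eqref{eq:leibniz}. The
families $[\nabla_x,e]$ and $L_x-Q_x$ obey the second. So it suffices to check,
for $z\in X$, that in $A$
\begin{equation}\label{eq:check}
\partial_xe(z)=(s_xz)x-xz,\qquad \nabla_xe(z)=xz-z(s_zx).
\end{equation}
For a pair $\{a,b\}$ of $z$, the element $aba=bab$ is killed by $\partial_x$
and $\nabla_x$ unless $x\in\{\pm a,\pm b\}$. Indeed, this is clear for
$\partial_x$, and $a^2=0$ and $s_as_ba=b$ give
\[
\nabla_x(aba)=(x,a)\,ba+(x,b)\,ab.
\]
If $s_x$ commutes with $s_z$, then both sides of each equation in
\eqref{eq:check} vanish, by \eqref{eq:e} and Lemma~\ref{lem:relations}(1).
Otherwise we may take $x=a$ for a pair $\{a,b\}$ of $z$, and then
\[
\partial_ae(z)=-ba-az=(s_az)a-az,\qquad
\nabla_ae(z)=-ba=az+zb=az-z(s_za).
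\]
This proves \eqref{eq:check}.

Now let $u\in I$ have length $k$, and assume inductively that $e$ preserves $I$
in smaller lengths. Then
$\partial_xeu\equiv e\partial_xu+(P_x-L_x)u\equiv0$ modulo $I$ for all $x$.
Hence $eu\in I$ by Lemma~\ref{lem:form}.
\end{proof}

Let $f=e^*$ be the adjoint of $e$ on $A$; it lowers the length by two. By
Lemmas~\ref{lem:form} and~\ref{lem:e},
\[
[f,L_x]^*=[L_x^*,e]=s_x(P_x-L_x)=L_xs_x-R_x.
\]
Taking adjoints again, we obtain
\begin{equation}\label{eq:f}
[f,L_x]=\partial_x-\nabla_x.
\end{equation}

\begin{pro}\label{pro:identity}
Let $D$ be the operator that multiplies $A^k$ by $k$, and let
\[
\Omega=\sum_x\bigl(L_x\partial_x+P_x\partial_x+L_x\nabla_x+Q_x\nabla_x\bigr).
\]
Then $[f,e]=(n-6)D+\Omega$.
\end{pro}

\begin{proof}
Both sides kill $1$, and $X$ generates $A$. So it suffices to show that they
have the same commutator with $L_z$ for each $z\in X$. For a pair $\{a,b\}$ of
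$z$ put
\[
C_{a,b}=L_{bz}\partial_a+L_{az}\partial_b+L_{ab}\nabla_a+L_{ba}\nabla_b,
\]
and let $C$ be the sum of the $C_{a,b}$ over the $n-2$ pairs.

We begin with $\Omega$. The rules \eqref{eq:rules} give
\begin{align*}
\Bigl[\sum_xP_x\partial_x,L_z\Bigr]&=P_z,&
\Bigl[\sum_xL_x\partial_x,L_z\Bigr]&=L_z+\sum_xL_{x(s_xz)-zx}\,\partial_x,\\
\Bigl[\sum_xQ_x\nabla_x,L_z\Bigr]&=Q_z,&
\Bigl[\sum_xL_x\nabla_x,L_z\Bigr]&=L_z+\sum_xL_{(s_zx)z-zx}\,\nabla_x,
\end{align*}
where in the second line we have replaced $x$ by $s_zx$ in the terms containing
$\nabla_{s_zx}$. If $s_x$ commutes with $s_z$, then $x(s_xz)-zx$ and
$(s_zx)z-zx$ both vanish. For $x=a$ they equal $-ab-za=bz$ and $-bz-za=ab$, and
symmetrically for $x=b$. Thus
\begin{equation}\label{eq:Omega}
[\Omega,L_z]=2L_z+P_z+Q_z+C.
\end{equation}

Since $[e,L_z]=L_{e(z)}$, the Jacobi identity gives
\[
[[f,e],L_z]=[[f,L_z],e]+[f,L_{e(z)}].
\]
By \eqref{eq:f} and \eqref{eq:de}, the first term is $P_z+Q_z-2L_z$. For the
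second, let $\{a,b\}$ be a pair of $z$. By \eqref{eq:f},
\[
[f,L_{aba}]=(\partial_a-\nabla_a)L_bL_a+L_a(\partial_b-\nabla_b)L_a
+L_{ab}(\partial_a-\nabla_a).
\]
From \eqref{eq:rules} and $a^2=0$ we get
\begin{align*}
\partial_aL_bL_a&=-L_z+L_{za}\partial_a,& L_a\partial_bL_a&=-L_{az}\partial_b,\\
\nabla_aL_bL_a&=L_{ba}\nabla_b,& L_a\nabla_bL_a&=0.
\end{align*}
As $za+ab=-bz$, it follows that $[f,L_{aba}]=-L_z-C_{a,b}$. Hence
$[f,L_{e(z)}]=(n-2)L_z+C$ by \eqref{eq:e}. Adding the two terms and comparing
with \eqref{eq:Omega}, we find
\[
[[f,e],L_z]=(n-4)L_z+P_z+Q_z+C=(n-6)L_z+[\Omega,L_z].
\]
Since $[D,L_z]=L_z$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Each of the $4\binom n2$ terms $YZ$ of $\Omega$ satisfies $YZ+ZY=\id$. For
$L_x\partial_x$ and $L_x\nabla_x$ this is \eqref{eq:rules} with $y=x$. For the
other two, let $u$ have degree $g$. Then $\partial_xs_xu=-s_x\partial_xu$, and
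$\nabla_xu$ has degree $s_xg$. So \eqref{eq:leibniz} gives
\begin{align*}
\partial_xP_xu&=u+\partial_x(s_xu)\,x=u-P_x\partial_xu,\\
\nabla_xQ_xu&=u+\nabla_x(u)\,(g^{-1}x)=u-Q_x\nabla_xu.
\end{align*}
If $A$ is finite-dimensional, each term of $\Omega$ therefore has trace
$\frac12\dim A$. By Proposition~\ref{pro:identity},
\[
0=\tr[f,e]=(n-6)\tr D+n(n-1)\dim A.
\]
As $\fie$ has characteristic zero, this is an equality of integers, namely
\eqref{eq:trace}. For $n\ge6$ the left side of \eqref{eq:trace} is at most zero
and the right side is positive.
\end{proof}

\section{The small cases: a check}

This section is not needed for the proof. Let $n=3$ and $X=\{a,b,z\}$, with
signs as in Lemma~\ref{lem:relations}. The spaces $A^0,\dots,A^4$ have
dimensions $1,3,4,3,1$, and $A^5=0$ \cite{FK,MS}. We have
\[
e(z)=-aba,\qquad f(aba)=-z,\qquad e(ab)=-(bzb)b-a(aza)=0.
\]
Thus $e$ vanishes outside $A^1$, and $[f,e]$ acts on $A^0,\dots,A^4$ by the
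scalars $0,1,0,-1,0$. According to Proposition~\ref{pro:identity}, $\Omega$
should then act by $0,4,6,8,12$. On $A^2$, for instance, its definition gives
\[
\Omega(ab)=(ab-bz)+(ab-za)+(ab-za)+(ab-bz)=6ab.
\]
The resulting trace is $72=3\cdot2\cdot12$, as it should be.

For $n=3,4,5$, formula \eqref{eq:trace} says that the mean length in $A$ is
$2$, $6$, $20$. This agrees with the known Hilbert series, which are symmetric
of degrees $4$, $12$, $40$; see \cite[\S2.1]{BLM}.

\section{The proof of Theorem~\ref{thm:main}}

It remains to reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:trace}. We need
one lemma on braidings of diagonal type.

Let $W$ have a finite basis, whose elements we call letters, and braiding
$c(x\ot y)=q_{xy}\,y\ot x$. We extend $q_{xy}$ bimultiplicatively to pairs of
words and put $\tilde q_{vw}=q_{vw}q_{wv}$. Two distinct letters $x,y$ are
\emph{joined} if $\tilde q_{xy}\ne1$; this defines a graph.

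The maps $S_k$ identify $\NA(W)$ with the subalgebra generated by the letters
in the quantum shuffle algebra \cite{Ro}, \cite[Chapter~1]{HS}. There the
product $v*w$ of two words is the sum of their shuffles, with a factor $q_{xy}$
for each letter $y$ of $w$ that is placed before a letter $x$ of $v$. For a
letter $x$ and a word $w$ we therefore have
\begin{equation}\label{eq:bracket}
[x,w]\coloneqq x*w-q_{xw}\,w*x
=\sum_{w=w'w''}q_{xw'}\,(1-\tilde q_{xw''})\;w'xw''.
\end{equation}

\begin{lem}\label{lem:diagonal}
Suppose that $q_{xx}=q$ for all letters $x$. Then $\dim\NA(W)=\infty$ in each
of the following cases.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $q\ne-1$, there are three letters, and $\tilde q_{xy}=q^2$ for all $x,y$.
\item $q=-1$, all $\tilde q_{xy}$ equal $\pm1$, and the graph contains a cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a letter $y$, lying on a shortest cycle in case (b). Call a non-zero
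element $u\in\NA(W)$ \emph{terminal} if its words are rearrangements of one
another and contain $y$ exactly once, at the end. The letter $y$ is terminal.
We make two observations about a terminal element $u$.

\smallskip
(1) \emph{If a letter $x$ does not occur in $u$ but is joined to a letter of
$u$, then $[x,u]$ is terminal.} The term of \eqref{eq:bracket} with $w''$ empty
vanishes, so all words still end in $y$. There is no cancellation, because
$w'xw''$ determines $w'$ and $w''$. The coefficient is non-zero when $w''$
begins with the last letter of $w$ that is joined to $x$.

\smallskip
(2) \emph{Let $w$ be a word of $u$. If $p=q_{ww}$ equals $1$ or is not a root
of unity, then $u$ is not nilpotent, and so $\dim\NA(W)=\infty$.} Let $m$ be
the length of $w$, and consider a shuffle of $k$ words of $u$ which produces
the word $w^k$. The first $y$ in $w^k$ is in position $m$ and is the last
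letter of one of the $k$ words. That word must fill the first $m$ positions.
Continuing, we see that all $k$ words equal $w$ and that the shuffle
concatenates them in some order. If $\lambda$ is the coefficient of $w$ in $u$,
the coefficient of $w^k$ in the $k$-th power of $u$ is thus
\[
\lambda^k\sum_{\sigma\in\SG k}p^{\ell(\sigma)}
=\lambda^k\prod_{j=1}^k(1+p+\dots+p^{j-1})\ne0.
\]

\smallskip
Consider case (a). If $q$ is $1$ or not a root of unity, apply (2) to $y$.
Otherwise $q$ has order $h\ge3$. Let $x,x'$ be the other two letters. By
\eqref{eq:bracket},
\[
[x,x^jy]=\sum_{i=0}^jq^i(1-q^{2(j-i+1)})\,x^{j+1}y
=(1+q+\dots+q^j)(1-q^{j+2})\,x^{j+1}y,
\]
which is non-zero for $0\le j\le h-3$. So the word $x^{h-2}y$ lies in $\NA(W)$
and is terminal. By (1), $[x',x^{h-2}y]$ is terminal too. Its words $w$ have
length $h$, so $q_{ww}=q^h(q^2)^{\binom h2}=q^{h^2}=1$, and (2) applies.

In case (b), let $y,x_1,\dots,x_m$ be the chosen shortest cycle. By (1), the
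element $[x_m,[\dots,[x_1,y]\dots]]$ is terminal. A shortest cycle has no
chords, so there are exactly $m+1$ edges among these $m+1$ letters. Hence
$q_{ww}=(-1)^{m+1}(-1)^{m+1}=1$, and (2) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\dim V<\infty$ and that $\fie$ is algebraically closed. Let
$s\mapsto g_s$ be a rack isomorphism from the transpositions to the support of
$V$, so that $g_sg_tg_s^{-1}=g_{sts}$. Then $g_s^2$ commutes with every $g_t$.
The $g_s$ are conjugate in the group they generate, so $g_s^2$ does not depend
on $s$.

Choose an eigenvalue $q$ of $g_{(12)}$ on $V_{g_{(12)}}$, and put
\[
U_s=\{v\in V_{g_s}: g_sv=qv\},\qquad U=\bigoplus_sU_s.
\]
Then $g_sU_t=U_{sts}$, so $U$ is a braided subspace with all $U_s\ne0$. Also
$g_s^2=g_t^2$ acts on $U_t$ by $q^2$. Hence the operators $\tau_s=-q^{-1}g_s$
on $U$ satisfy $\tau_s^2=\id$ and $\tau_s\tau_t\tau_s=\tau_{sts}$. These
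relations imply the Coxeter relations, and so $s\mapsto\tau_s$ extends to an
action of $\SG n$ on $U$. For this action $sU_t=U_{sts}$, the transposition $s$
acts on $U_s$ by $-1$, and the braiding of $U$ is
\[
c(u\ot v)=-q\,(sv)\ot u,\qquad u\in U_s,\ v\in U.
\]
Put $t_1=(12)$, $t_2=(34)$ and $t_3=(56)$. There are three cases.

\smallskip
\emph{Case 1: $q\ne-1$.} The elements $(34)(56)$, $(35)(46)$, $(36)(45)$ are
conjugate in the centralizer of $t_1$, and their product is $1$. So $t_2t_3$
cannot act on $U_{t_1}$ by $-1$. Hence there are $0\ne v_1\in U_{t_1}$ and a
sign $\epsilon$ with $t_2v_1=t_3v_1=\epsilon v_1$. Let $\gamma=(135)(246)$,
which permutes $t_1,t_2,t_3$ cyclically, and put $v_2=\gamma v_1$ and
$v_3=\gamma v_2$. Then $v_1,v_2,v_3$ span a subspace of diagonal type with
$q_{v_iv_i}=q$ and $q_{v_iv_j}=-\epsilon q$ for $i\ne j$.
Lemma~\ref{lem:diagonal}(a) applies.

\smallskip
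\emph{Case 2: $q=-1$, and $t_2$ has both eigenvalues $\pm1$ on $U_{t_1}$.} By
conjugation, $t_i$ has both eigenvalues on $U_{t_j}$ whenever $i\ne j$. Choose
in each $U_{t_i}$ a basis of common eigenvectors of $t_1,t_2,t_3$. With these
letters, $U_{t_1}\oplus U_{t_2}\oplus U_{t_3}$ is of diagonal type, with
$q_{xx}=-1$ and $q_{xy}=\pm1$. Let $x$ be a letter in $U_{t_i}$, and let $y$
run through the letters in $U_{t_j}$, where $j\ne i$. Then $q_{yx}$ is constant
while $q_{xy}$ takes both signs, so $x$ is joined to some $y$. Thus every
vertex of the graph has at least two neighbours, and the graph contains a
cycle. Lemma~\ref{lem:diagonal}(b) applies.

\smallskip
\emph{Case 3: $q=-1$, and $t_2$ acts on $U_{t_1}$ by a scalar.} Then every
transposition that commutes with $t_1$ acts on $U_{t_1}$ by a sign, and hence
so does every element of the centralizer of $t_1$. The $\SG n$-orbit of a
non-zero vector of $U_{t_1}$ therefore spans a braided subspace with a basis
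satisfying \eqref{eq:signed}. Theorem~\ref{thm:trace} applies.

\smallskip
In each case $V$ has a braided subspace whose Nichols algebra is
infinite-dimensional. Therefore $\dim\NA(V)=\infty$.
\end{proof}

\end{document}
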